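\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\symm}{{\mathfrak{S}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\xx}{{\mathbf{x}}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Spanning subspace configurations, one relation at a time]
{Spanning subspace configurations,\\ one relation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

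\begin{abstract}
Let $X_{\alpha,k}$ be the space of tuples $(W_1, \dots, W_r)$ of subspaces of $\CC^k$ which have dimensions
$\alpha = (\alpha_1, \dots, \alpha_r)$ and span $\CC^k$. We give a short proof of Rhoades's presentation of
the integral cohomology ring of $X_{\alpha,k}$. Starting from a product of Grassmannians, we delete $k$ smooth
zero loci in turn and show that each deletion adds a single generator to the ideal of relations.
No Gr\"obner bases, Demazure characters, or orbit harmonics are needed.
\end{abstract}

\keywords{subspace configuration, cohomology, Gysin sequence}
\maketitle

\begin{figure}[h]
\begin{tikzpicture}[scale = 0.8]
\foreach \x in {0,5,10} {\draw [gray, fill=blue!12] (\x,0) rectangle (\x+2,2);}
\draw [fill=white] (5,0) circle (3pt);
\draw [white, line width = 1.2mm] (10,0) -- (12,2);
\draw [dashed] (10,0) -- (12,2);
\draw [fill=white] (10,0) circle (3pt);
\node at (3.5,1) {$\supset$};
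\node at (8.5,1) {$\supset$};
\node at (1,-0.6) {$x_1^2 = x_2^2 = 0$};
\node at (6,-0.6) {$x_1 x_2 = 0$};
\node at (11,-0.6) {$x_1 + x_2 = 0$};
\end{tikzpicture}
\caption{From $\PP^1 \times \PP^1$ to $X_{(1,1),2}$: delete a point of the diagonal, then the rest of the
diagonal. The new relation is shown at each step.}
\label{fig:deletion}
\end{figure}

\section{Introduction}
\label{Introduction}

In this paper we give a new proof of a theorem of Rhoades \cite{Rhoades} on the cohomology of the following
moduli space. We write $[k] := \{1, \dots, k\}$, and $Gr(d,k)$ denotes the Grassmannian of $d$-planes in $\CC^k$.

\begin{defn}
\label{main-definition}
(Rhoades \cite{Rhoades}) For a sequence $\alpha = (\alpha_1, \dots, \alpha_r)$ of positive integers, put
$Gr(\alpha,k) := Gr(\alpha_1,k) \times \cdots \times Gr(\alpha_r,k)$. The space of {\em spanning configurations}
is the open subvariety
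\begin{equation}
X_{\alpha,k} := \{ (W_1, \dots, W_r) \in Gr(\alpha,k) \,:\, W_1 + \cdots + W_r = \CC^k \}.
\end{equation}
\end{defn}

Let $n := \alpha_1 + \cdots + \alpha_r$. Two families of these spaces were understood before \cite{Rhoades}.
\begin{itemize}
\item When $n = k$, the space $X_{\alpha,k}$ has the homotopy type of a partial flag variety, whose cohomology
was presented by Borel \cite{Borel}.
\item When $\alpha = (1^n)$, we obtain the spanning line configurations of Pawlowski and Rhoades \cite{PR}.
They identified the cohomology with the generalized coinvariant ring which Haglund, Rhoades, and
Shimozono \cite{HRS} had attached to the Delta Conjecture \cite{HRW}.
\end{itemize}

To state the general result, cut the variable list $\xx_n = (x_1, \dots, x_n)$ into consecutive {\em batches}
$\xx_n^{(1)}, \dots, \xx_n^{(r)}$ of sizes $\alpha_1, \dots, \alpha_r$. The group
$\symm_{\alpha} := \symm_{\alpha_1} \times \cdots \times \symm_{\alpha_r}$ permutes the variables within each batch.
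As usual, $e_d$ and $h_d$ are the elementary and complete homogeneous symmetric polynomials, with $e_0 = h_0 = 1$
and $e_d = h_d = 0$ for $d < 0$.

\begin{theorem}
\label{main-theorem}
(Rhoades \cite[Thm. 1.4]{Rhoades})
Let $\alpha \in [k]^r$ have sum $n$, and let $I_{\alpha,k} \subseteq \ZZ[\xx_n]$ be the ideal generated by
\begin{equation*}
h_d(\xx_n^{(i)}) \quad (1 \leq i \leq r, \ d > k - \alpha_i) \qquad \text{and} \qquad
e_n(\xx_n), e_{n-1}(\xx_n), \dots, e_{n-k+1}(\xx_n).
\end{equation*}
There is an isomorphism of rings
\begin{equation}
H^{\bullet}(X_{\alpha,k}; \ZZ) \cong (\ZZ[\xx_n]/I_{\alpha,k})^{\symm_{\alpha}}
\end{equation}
under which $\xx_n^{(i)}$ are the Chern roots of the dual tautological bundle $W_i^*$; that is,
$c_d(W_i^*)$ corresponds to $e_d(\xx_n^{(i)})$.
\end{theorem}

The proof in \cite{Rhoades}, which is the only earlier proof we know, constructs a surjection from the
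invariant ring onto the cohomology ring and then shows that both are free of the same rank.
The rank of the cohomology comes from an affine paving of $Gr(\alpha,k)$, built by a matrix algorithm called
mixed reduction. The rank of the invariant ring takes more work. It is bounded below by orbit harmonics and
above by a Gr\"obner argument, which rests on an identity of Demazure characters from \cite{HRS}. The two bounds are
matched using a code for ordered set partitions and a nonstandard symmetric group action on words.

We avoid the comparison of ranks. Represent a point of $Gr(\alpha,k)$ by a $k \times n$ matrix, and let
$X_{\alpha,k,s}$ be the locus where the first $s$ rows are linearly independent. Then
\begin{equation}
\label{chain}
Gr(\alpha,k) = X_{\alpha,k,0} \supseteq X_{\alpha,k,1} \supseteq \cdots \supseteq X_{\alpha,k,k} = X_{\alpha,k}.
\end{equation}
Our proof is based on the following observation.
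\begin{quote}
{\em The set deleted in passing from $X_{\alpha,k,s}$ to $X_{\alpha,k,s+1}$ is a transverse zero locus of class
$e_{n-s}(\xx_n)$, and it is isomorphic to $\CC^s \times X_{\alpha,k-1,s}$.}
\end{quote}
By induction, the cohomology of the deleted set is generated by Chern classes. A one-paragraph paving argument
rules out odd cohomology, and the Gysin sequence then says that the deletion divides the cohomology ring by
exactly the ideal $\langle e_{n-s}(\xx_n) \rangle$. Figure~\ref{fig:deletion} shows the case $\alpha = (1,1)$, $k = 2$.
The proof quotes only the textbook facts in Section~\ref{Background}.

Several ingredients have precedents. For $\alpha = (1^n)$, the spaces in \eqref{chain} appear in \cite[\S 8]{PR}.
The corresponding rings, and a short exact sequence relating them, appear in \cite[\S 6]{HRS}, where exactness is
derived from an algebraic analysis of the rings. We obtain that sequence from topology and use it to find
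the rings. Paving a variety inductively over Schubert cells is a method going back to
Spaltenstein \cite{Spaltenstein}; see also \cite{BO, GLW}. The averaging step in Lemma~\ref{invariant-lemma} is
adapted from \cite[\S 5]{Rhoades}. Ideals of classes supported on degeneracy loci were studied by Pragacz and
Ratajski \cite{PragaczRatajski}. More recently, Zeng \cite{Zeng} and Zhu \cite{Zhu} applied excision in $K$-theory and
in Chow rings to spaces of line configurations, and Chou, Matsumura, and Rhoades \cite{CMR} computed equivariant
cohomology for such spaces. These three papers take results of \cite{HRS} or \cite{PR} as input.

Here is the plan of the paper.
{\bf Section~\ref{Background}} lists the standard facts we use.
{\bf Section~\ref{Quotient}} defines our rings and shows when taking invariants commutes with taking a quotient.
{\bf Section~\ref{Paving}} paves the spaces in \eqref{chain}.
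{\bf Section~\ref{Cohomology}} proves Theorem~\ref{main-theorem} and then applies the result to two questions
raised in \cite{Rhoades}.
{\bf Section~\ref{Open}} poses a problem.

\section{Background}
\label{Background}

Throughout, $\alpha = (\alpha_1, \dots, \alpha_r)$ is a sequence of positive integers with sum $n$, and $k \geq 0$.
Since our induction lowers $k$, we allow $\alpha_i > k$, in which case $Gr(\alpha,k)$ is empty.
Cohomology has integer coefficients unless we say otherwise.

\subsection{Symmetric polynomials}
Let $\Lambda := \ZZ[\xx_n]^{\symm_{\alpha}}$. Let $\AAA$ be the set of monomials in which, for all $j$, the
$j^{th}$ variable of each batch has exponent less than $j$. Note that $1 \in \AAA$.
The fundamental theorem on symmetric polynomials \cite[Ch. IV, \S 6, Thm. 1]{Bourbaki}, applied to each batch,
says that
\begin{itemize}
\item $\Lambda$ is a polynomial ring over $\ZZ$ in the $e_d(\xx_n^{(i)})$, where $1 \leq i \leq r$ and
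$1 \leq d \leq \alpha_i$, and
\item $\ZZ[\xx_n]$ is a free $\Lambda$-module with basis $\AAA$.
\end{itemize}

\subsection{Cohomology}
Let $M$ be a complex manifold and let $\iota: Z \hookrightarrow M$ be a closed complex submanifold of codimension $m$.
Neither needs to be compact. The Thom isomorphism $H^{j-2m}(Z) \cong H^j(M, M-Z)$ turns the long exact sequence
of the pair into the {\em Gysin sequence}
\begin{equation}
\label{gysin}
\cdots \to H^{j-2m}(Z) \xrightarrow{\ \iota_* \ } H^j(M) \to H^j(M-Z) \to H^{j-2m+1}(Z) \to \cdots.
\end{equation}
Suppose that $Z$ is the zero locus of a holomorphic section of a rank $m$ vector bundle $Q$, and that the section
is {\em transverse}, meaning that its derivative $T_z M \to Q_z$ is surjective at every $z \in Z$.
The Thom class of $Z$ is then the pullback of the Thom class of $Q$, so that
\begin{equation}
\label{push-pull}
\iota_* \iota^*(u) = c_m(Q) \cdot u \qquad \text{for all $u \in H^{\bullet}(M)$.}
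\end{equation}
See \cite[\S\S 9--11, 14]{MS} for Thom, Euler, and Chern classes.

By an {\em affine paving} of a variety $M$ we mean a chain of Zariski closed subsets
$\varnothing = M_0 \subset \cdots \subset M_N = M$ in which each {\em cell} $M_i - M_{i-1}$ is isomorphic to an
affine space. We recall the standard consequence.

\begin{lemma}
\label{paving-lemma}
If a smooth variety $M$ has an affine paving with $N$ cells, then $H^{\bullet}(M)$ is a free $\ZZ$-module of rank $N$
concentrated in even degrees.
\end{lemma}

\begin{proof}
The case $N = 0$ is trivial. Otherwise apply \eqref{gysin} to the closed cell $Z = M_1$. By induction the lemma holds
for $M - Z$, so the connecting maps vanish by parity and
$0 \to \ZZ \to H^{\bullet}(M) \to H^{\bullet}(M-Z) \to 0$ is exact, with $\ZZ$ in even degree.
\end{proof}

\subsection{Grassmannians}
For any subvariety $M \subseteq Gr(\alpha,k)$, define a ring homomorphism
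\begin{equation}
\varphi_M: \Lambda \to H^{\bullet}(M), \qquad e_d(\xx_n^{(i)}) \mapsto c_d(W_i^*).
\end{equation}
These maps commute with restriction. By the Whitney sum formula,
\begin{equation}
\label{whitney}
\varphi_M(e_d(\xx_n)) = c_d(W_1^* \oplus \cdots \oplus W_r^*).
\end{equation}
The classical presentation of the cohomology of a Grassmannian (\cite{Borel}, \cite[\S 9.4]{Fulton}) and the
K\"unneth formula say that $\varphi_{Gr(\alpha,k)}$ induces an isomorphism
\begin{equation}
\label{grassmann-presentation}
\Lambda / \langle h_d(\xx_n^{(i)}) \,:\, 1 \leq i \leq r, \ d > k - \alpha_i \rangle \cong H^{\bullet}(Gr(\alpha,k)).
\end{equation}
If some $\alpha_i > k$, then the ideal contains $h_0 = 1$ and both sides are zero.

The Grassmannian $Gr(d,k)$ has an affine paving by {\em Schubert cells} $C_I$, indexed by the $d$-element subsets
$I \subseteq [k]$ \cite[\S 9.4]{Fulton}. The cell $C_I$ consists of the column spaces of the $k \times d$ matrices in
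reduced column echelon form with pivot rows $I$, and the free entries of these matrices are coordinates on $C_I$.
Given $W \in C_I$, substitute the columns of its echelon form for the columns of the $k \times k$ identity matrix
indexed by $I$, and call the result $g_W$. For instance, when $k = 4$ and $I = \{1,3\}$,
\begin{equation*}
W = \text{column space of }
\begin{pmatrix} 1 & 0 \\ a & 0 \\ 0 & 1 \\ b & c \end{pmatrix}, \qquad
g_W = \begin{pmatrix} 1 & 0 & 0 & 0 \\ a & 1 & 0 & 0 \\ 0 & 0 & 1 & 0 \\ b & 0 & c & 1 \end{pmatrix}.
\end{equation*}
The matrix $g_W$ is lower unitriangular, its entries are regular functions on $C_I$, and $g_W \CC^I = W$.
Here $\CC^I \subseteq \CC^k$ is the span of the standard basis vectors indexed by $I$.

\section{Quotient rings}
\label{Quotient}

Our induction produces quotients of $\Lambda$, so we introduce one for each space in \eqref{chain}.

\begin{defn}
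\label{ring-definition}
For $0 \leq s \leq k$, let $J_{\alpha,k,s} \subseteq \Lambda$ be the ideal generated by
\begin{itemize}
\item $h_d(\xx_n^{(i)})$ for $1 \leq i \leq r$ and $d > k - \alpha_i$, and
\item $e_d(\xx_n)$ for $d > n-s$.
\end{itemize}
\end{defn}

Thus $J_{\alpha,k,0}$ is the ideal in \eqref{grassmann-presentation}, and
\begin{equation}
\label{ideal-step}
J_{\alpha,k,s+1} = J_{\alpha,k,s} + \langle e_{n-s}(\xx_n) \rangle, \qquad
I_{\alpha,k} = J_{\alpha,k,k} \cdot \ZZ[\xx_n].
\end{equation}
The next lemma converts a quotient of $\Lambda$ into a ring of the form appearing in Theorem~\ref{main-theorem}.

\begin{lemma}
\label{invariant-lemma}
Let $J \subseteq \Lambda$ be an ideal such that $\Lambda/J$ is torsion-free as a $\ZZ$-module, and let
$R := \ZZ[\xx_n]/J \, \ZZ[\xx_n]$. The natural map $\Lambda/J \to R^{\symm_{\alpha}}$ is an isomorphism.
\end{lemma}

\begin{proof}
The ring $R$ is a free $\Lambda/J$-module with basis $\AAA$. Since $1 \in \AAA$, the map is injective.
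Let $f \in R^{\symm_{\alpha}}$ and write $f = \sum_{m \in \AAA} a_m m$ with $a_m \in \Lambda/J$.
If $\tilde{f} \in \ZZ[\xx_n]$ lifts $f$, then $|\symm_{\alpha}| \cdot f$ is the image of
$\sum_{\pi \in \symm_{\alpha}} \pi \tilde{f}$, which lies in $\Lambda$. Hence $|\symm_{\alpha}| \cdot a_m = 0$ for
all $m \neq 1$. As $\Lambda/J$ is torsion-free, these $a_m$ vanish and $f = a_1 \in \Lambda/J$.
\end{proof}

\section{Affine paving}
\label{Paving}

In this section we show that the spaces in \eqref{chain} have neither torsion nor odd cohomology.
For $S \subseteq [k]$, consider the smooth variety
\begin{equation}
X_{\alpha,k}(S) := \{ (W_1, \dots, W_r) \in Gr(\alpha,k) \,:\, \CC^S + W_1 + \cdots + W_r = \CC^k \},
\end{equation}
which is open in $Gr(\alpha,k)$.

\begin{proposition}
\label{paving-proposition}
The variety $X_{\alpha,k}(S)$ has an affine paving with one cell for each sequence $(I_1, \dots, I_r)$ of subsets
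of $[k]$ such that $|I_i| = \alpha_i$ for all $i$ and $S \cup I_1 \cup \cdots \cup I_r = [k]$.
\end{proposition}

\begin{proof}
We induct on $r$. When $r = 0$, the variety is a point if $S = [k]$ and is empty otherwise.
Let $r > 0$ and put $\alpha' := (\alpha_2, \dots, \alpha_r)$. After permuting coordinates we may assume
that $S = \{s+1, \dots, k\}$ for some $s$, so that lower unitriangular matrices preserve $\CC^S$.
Let $p: X_{\alpha,k}(S) \to Gr(\alpha_1,k)$ be the first projection, and let $C_I$ be a Schubert cell of its target.
For $W \in C_I$ we have $g_W \CC^{S \cup I} = \CC^S + W$. Therefore
\begin{equation}
C_I \times X_{\alpha',k}(S \cup I) \to p^{-1}(C_I), \qquad
(W, (W_2, \dots, W_r)) \mapsto (W, g_W W_2, \dots, g_W W_r)
\end{equation}
is an isomorphism of varieties, with inverse given by $g_W^{-1}$. By induction, each $p^{-1}(C_I)$ has an affine
paving, with one cell for each of our sequences that has $I_1 = I$. The Schubert paving pulls back to a chain of
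closed subsets of $X_{\alpha,k}(S)$ whose differences are the $p^{-1}(C_I)$. Refining this chain by the pavings of
the differences gives the required paving.
\end{proof}

\section{Cohomology presentation}
\label{Cohomology}

\subsection{The deleted locus}
Choose bases of $W_1, \dots, W_r$ and use them as the columns of a $k \times n$ block matrix
$B = (B_1 \mid \cdots \mid B_r)$. Let $b_1, \dots, b_k \in \CC^n$ be the rows of $B$. For $0 \leq s \leq k$, the rows
$b_1, \dots, b_s$ are linearly independent if and only if $W_1 + \cdots + W_r$ projects onto the first $s$
coordinates. The spaces in \eqref{chain} are therefore
\begin{equation}
X_{\alpha,k,s} = X_{\alpha,k}(\{s+1, \dots, k\}).
\end{equation}
By Proposition~\ref{paving-proposition} and Lemma~\ref{paving-lemma},
\begin{equation}
\label{even-and-free}
\text{$H^{\bullet}(X_{\alpha,k,s})$ is a free $\ZZ$-module concentrated in even degrees.}
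\end{equation}

\begin{lemma}
\label{deletion-lemma}
Let $0 \leq s < \min(k,n)$. Put $M := X_{\alpha,k,s}$ and $Z := M - X_{\alpha,k,s+1}$.
\begin{enumerate}
\item The set $Z$ is the zero locus of a transverse section of a rank $n-s$ vector bundle $Q$ on $M$ with
$c_{n-s}(Q) = \varphi_M(e_{n-s}(\xx_n))$.
\item There is an isomorphism $Z \cong \CC^s \times X_{\alpha,k-1,s}$ under which each bundle $W_i$ on $Z$ is
isomorphic to the pullback of the bundle $W_i$ on $X_{\alpha,k-1,s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $M$ lies in $Z$ exactly when
\begin{equation}
\label{dependence}
b_{s+1} = a_1 b_1 + \cdots + a_s b_s \qquad \text{for some $a = (a_1, \dots, a_s) \in \CC^s$.}
\end{equation}

(1) Restricting the $j^{th}$ coordinate function of $\CC^k$ to each $W_i$ gives a section $y_j$ of the bundle
$E := W_1^* \oplus \cdots \oplus W_r^*$. The columns of $B$ identify the fiber of $E$ with $\CC^n$, and the value
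of $y_j$ is then $b_j$. So $y_1, \dots, y_s$ span a trivial subbundle of rank $s$ over $M$. Let $Q$ be the quotient
of $E$ by this subbundle. It has rank $n-s$ and the same Chern classes as $E$, which are given by \eqref{whitney}.
Let $\sigma$ be the image of $y_{s+1}$ in $Q$. By \eqref{dependence}, the zero locus of $\sigma$ is $Z$.

To check transversality, let $B$ represent a point of $Z$, take any $v \in \CC^n$, and replace the row $b_{s+1}$ by
$b_{s+1} + tv$. For small $t$ the blocks keep full rank, so this gives a curve in $M$. Along the curve, $Q$ is
identified with the fixed vector space $\CC^n/\mathrm{span}(b_1, \dots, b_s)$, and $\sigma$ is the class of $tv$.
The image of the derivative of $\sigma$ thus contains the class of $v$, which was arbitrary.

(2) For $a \in \CC^s$, define a linear injection $L_a: \CC^{k-1} \to \CC^k$ by
\begin{equation*}
L_a(z_1, \dots, z_{k-1}) := (z_1, \dots, z_s, \, a_1 z_1 + \cdots + a_s z_s, \, z_{s+1}, \dots, z_{k-1}).
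\end{equation*}
Then $(a, (W_1, \dots, W_r)) \mapsto (L_a W_1, \dots, L_a W_r)$ is a morphism
$\CC^s \times X_{\alpha,k-1,s} \to Z$; on matrices, it inserts the row \eqref{dependence}.
Its inverse records $a$ and erases row $s+1$. This inverse is a well-defined morphism: the vector $a$ is unique,
is unchanged by column operations, and is regular by Cramer's rule, while erasing a row which is a combination
of other rows does not lower the rank of any block. The maps $L_a: W_i \to L_a W_i$ give the bundle isomorphisms.
\end{proof}

\subsection{The ring $H^{\bullet}(X_{\alpha,k}; \ZZ)$}
We now present the cohomology of every space in \eqref{chain}.

\begin{theorem}
\label{chain-theorem}
For $0 \leq s \leq k$, the map $\varphi_{X_{\alpha,k,s}}: \Lambda \to H^{\bullet}(X_{\alpha,k,s})$ is surjective with
kernel $J_{\alpha,k,s}$.
\end{theorem}

\begin{proof}
We induct on $s$, treating all $k \geq s$ at once. The case $s = 0$ is \eqref{grassmann-presentation}.
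Assume the theorem for $s$, and let $k \geq s+1$. If $s \geq n$, then $X_{\alpha,k,s+1}$ is empty and
$J_{\alpha,k,s+1}$ contains $e_0 = 1$, as required. So let $s < n$, and let $\iota: Z \hookrightarrow M$ be as in
Lemma~\ref{deletion-lemma}.

By \eqref{even-and-free} and Lemma~\ref{deletion-lemma} (2), neither $Z$ nor $M - Z = X_{\alpha,k,s+1}$ has odd
cohomology. The connecting maps in \eqref{gysin} therefore vanish, and we have an exact sequence
\begin{equation}
\label{short-exact}
0 \to H^{\bullet - 2(n-s)}(Z) \xrightarrow{\ \iota_* \ } H^{\bullet}(M) \to H^{\bullet}(X_{\alpha,k,s+1}) \to 0.
\end{equation}
By the case $(k,s)$ of the theorem, $\varphi_M$ is surjective with kernel $J_{\alpha,k,s}$.
By the case $(k-1,s)$ and Lemma~\ref{deletion-lemma} (2), $\varphi_Z$ is surjective with kernel $J_{\alpha,k-1,s}$.
For $f \in \Lambda$, Equation~\eqref{push-pull} and Lemma~\ref{deletion-lemma} (1) give
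\begin{equation}
\label{multiplication}
\iota_* \varphi_Z(f) = \iota_* \iota^* \varphi_M(f) = \varphi_M( e_{n-s}(\xx_n) \cdot f).
\end{equation}
Hence the image of $\iota_*$ is the ideal generated by $\varphi_M(e_{n-s}(\xx_n))$. By \eqref{short-exact}, the
composite $\Lambda \to H^{\bullet}(M) \to H^{\bullet}(X_{\alpha,k,s+1})$ is surjective with kernel
$J_{\alpha,k,s} + \langle e_{n-s}(\xx_n) \rangle = J_{\alpha,k,s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
The case $s = k$ of Theorem~\ref{chain-theorem} is an isomorphism
$\Lambda/J_{\alpha,k,k} \cong H^{\bullet}(X_{\alpha,k})$ sending $e_d(\xx_n^{(i)})$ to $c_d(W_i^*)$.
This ring is torsion-free by \eqref{even-and-free}. Lemma~\ref{invariant-lemma} and \eqref{ideal-step}
identify it with $(\ZZ[\xx_n]/I_{\alpha,k})^{\symm_{\alpha}}$.
\end{proof}

The rank found in \cite{Rhoades} is now a consequence. By Proposition~\ref{paving-proposition} with $S = \varnothing$,
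both rings in Theorem~\ref{main-theorem} are free, and their rank is the number of sequences $(I_1, \dots, I_r)$ with
$|I_i| = \alpha_i$ and $I_1 \cup \cdots \cup I_r = [k]$.

\subsection{Two consequences}
Let $\alpha \in [k]^r$ and $k \leq n$. Following \cite[\S 6]{Rhoades}, let $Y_{\alpha,k}$ be the space of $n$-tuples
$(\ell_1, \dots, \ell_n)$ of lines which span $\CC^k$ and are linearly independent within each batch.
The next statement is \cite[Conj. 6.2]{Rhoades}, where an approach through the Leray--Hirsch Theorem is suggested.

\begin{corollary}
\label{y-corollary}
The assignment $x_j \mapsto c_1(\ell_j^*)$ induces an isomorphism
$\ZZ[\xx_n]/I_{\alpha,k} \cong H^{\bullet}(Y_{\alpha,k})$.
\end{corollary}

\begin{proof}
Let $\psi: \ZZ[\xx_n] \to H^{\bullet}(Y_{\alpha,k})$ be the ring homomorphism so defined. Summing the lines in each
batch gives a fiber bundle $p: Y_{\alpha,k} \to X_{\alpha,k}$. Its fiber is the product of the quotients of the groups
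$GL_{\alpha_i}$ by their diagonal tori, which is homotopy equivalent to a product of complete flag varieties.
By Borel's presentation \cite{Borel}, the cohomology of the fiber is the quotient of $\ZZ[\xx_n]$ by the ideal
generated by the homogeneous elements of $\Lambda$ of positive degree. So $\psi(\AAA)$ restricts to a $\ZZ$-basis of the
cohomology of each fiber. By the Leray--Hirsch Theorem \cite[Thm. 4D.1]{Hatcher}, $\psi(\AAA)$ is a basis of
$H^{\bullet}(Y_{\alpha,k})$ over $H^{\bullet}(X_{\alpha,k}) = \Lambda/J_{\alpha,k,k}$.

The bundle $p^* W_i$ is the direct sum of the lines in the $i^{th}$ batch, so $\psi$ agrees with
$p^* \circ \varphi_{X_{\alpha,k}}$ on $\Lambda$. Thus $\psi$ descends to a map
$\ZZ[\xx_n]/I_{\alpha,k} \to H^{\bullet}(Y_{\alpha,k})$ of $\Lambda/J_{\alpha,k,k}$-algebras, and this map carries
the basis $\AAA$ to a basis.
\end{proof}

If $\alpha = (d, \dots, d)$, then $\symm_r$ acts on $X_{\alpha,k}$ by reordering the subspaces. The first part of
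\cite[Prob. 6.4]{Rhoades} asks for the resulting graded representation. We can give its character as an alternating
sum of $q$-binomial coefficients, with $\qbinom{a}{b}_q = 0$ for $a < b$. When $d = 1$, the recursion in the
proof is the one used in \cite[\S 6]{HRS}.

\begin{corollary}
\label{character-corollary}
Let $\alpha = (d, \dots, d) \in [k]^r$ with $k \leq n = rd$, and let $w \in \symm_r$ have cycle lengths
$\mu_1, \dots, \mu_l$. Then
\begin{equation}
\label{character-formula}
\sum_{i \geq 0} \mathrm{tr}\big(w, H^{2i}(X_{\alpha,k})\big) \, q^i =
\sum_{j = 0}^k (-1)^j q^{j(n-k+1) + \binom{j}{2}} \qbinom{k}{j}_q \, \prod_{t = 1}^{l} \qbinom{k-j}{d}_{q^{\mu_t}}.
\end{equation}
\end{corollary}

\begin{proof}
By naturality of Chern classes, the action of $\symm_r$ on $H^{\bullet}(X_{\alpha,m,s}) = \Lambda/J_{\alpha,m,s}$
permutes the batches of variables. Let $F_{m,s}$ be the graded trace of $w$ on this ring. For $0 \leq s < m \leq k$,
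Equation~\eqref{multiplication} rewrites \eqref{short-exact} as
\begin{equation}
\label{algebraic-sequence}
0 \to \Lambda/J_{\alpha,m-1,s} \xrightarrow{\ \cdot \, e_{n-s}(\xx_n) \ } \Lambda/J_{\alpha,m,s} \to
\Lambda/J_{\alpha,m,s+1} \to 0.
\end{equation}
These maps commute with $\symm_r$, so $F_{m,s+1} = F_{m,s} - q^{n-s} F_{m-1,s}$. Iterating gives
\begin{equation*}
F_{k,k} = \sum_{j=0}^k (-1)^j e_j(q^{n-k+1}, \dots, q^n) \, F_{k-j,0}.
\end{equation*}
The $q$-binomial theorem evaluates $e_j(q^{n-k+1}, \dots, q^n)$ as $q^{j(n-k+1) + \binom{j}{2}} \qbinom{k}{j}_q$.
Finally, $w$ acts on $H^{\bullet}(X_{\alpha,m,0}) = H^{\bullet}(Gr(d,m))^{\otimes r}$ by permuting the tensor factors, so
$F_{m,0} = \prod_t \qbinom{m}{d}_{q^{\mu_t}}$.
\end{proof}

For example, $X_{(2,2),3}$ is the space of ordered pairs of distinct planes in $\CC^3$.
Formula~\eqref{character-formula} gives $1 + 2q + 2q^2 + q^3$ for the identity and $1 - q^3$ for the transposition.

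\section{Open Problems}
\label{Open}

Our proof of Theorem~\ref{main-theorem} never chooses a basis of the quotient ring. In particular, it does not recover
the Gr\"obner basis or the standard monomial basis of \cite[\S 3]{Rhoades}, which are separate results of that paper.
Likewise, Corollary~\ref{character-corollary} determines the graded $\symm_r$-module
$H^{\bullet}(X_{(d, \dots, d),k}; \QQ)$ but involves cancellation. For $d = 1$, a positive formula in terms of standard
tableaux is given in \cite{HRS}.

\begin{problem}
For $d > 1$, solve the recursion coming from \eqref{algebraic-sequence} with a positive combinatorial rule for the
multiplicity of each irreducible $\symm_r$-module in $H^{2i}(X_{(d, \dots, d),k}; \QQ)$.
\end{problem}

\end{document}
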